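\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=30mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathscr{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Limit laws for empirical means of renewal binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the typical fluctuations of time averages in the stationary binary sequence that marks the points of a renewal process. Zamparo established a central limit theorem when the waiting time has a finite second moment, and left the other case open. We assume only a finite mean and treat a larger class of observables. Above an explicit scale, which we show to be optimal, their sums have the same limits as certain independent sums, along every subsequence. This yields necessary and sufficient conditions for convergence to each possible limit law. For Gaussian laws and stable laws of index larger than one, the condition is that the sum over one cycle lies in the classical domain of attraction. At index one this condition is neither necessary nor sufficient, and we find the one that replaces it. For the observables considered by Zamparo, the answer can be read off the conditional means on long runs of zeros.
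\end{abstract}

\section{Introduction}

Marking the points of a stationary renewal process with the symbol 1, and all other times with the symbol 0, is a simple way to produce binary sequences with slowly decaying correlations. This model was studied by Zamparo \cite{Z}, whose theory of empirical means culminates in a central limit theorem (Theorem 4.3 and Lemma 4.2 of \cite{Z}). It is obtained by estimating mixing coefficients, and it requires an aperiodic waiting time with finite second moment and a bounded observable with summable approximations by finitely many symbols. The second moment condition forces summable correlations, so the long-range dependent sequences that the model can generate are left out. Their fluctuations are posed as a problem in the conclusions of \cite{Z}.

Parts of the answer are known in neighboring settings. For regenerative processes with independent cycles, Glynn and Whitt \cite{GW} proved that the standard central limit theorem holds exactly when the centered cycle sum has finite variance. Non-Gaussian limits were studied by Kesten \cite{Ke} for occupation times and by C\'enac et al.\ \cite{Ce} for persistent random walks. General observables, however, have dependent cycle sums. The closest results that allow such dependence are due to Gou\"ezel. For Gibbs--Markov maps he showed that a locally H\"older observable with infinite variance obeys the same limit theorems as its independent copies \cite{G10}, thus proving the converse of results of Aaronson and Denker \cite{AD}. In our model this concerns a fixed number of cycles and observables whose dependence on distant cycles decays exponentially. For sums over a fixed time, sufficient conditions are given in \cite{G04} and in Theorem 3.1 of \cite{G07}. The latter puts hypotheses on the tails of the return time and of the maximal partial sum within a cycle. Sufficient conditions for stable limits of geometrically mixing Markov chains can be found in \cite{EJV}.

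In this paper we solve the problem for sums over a fixed time, with necessary and sufficient conditions and with no hypothesis on the waiting time other than the finite mean that stationarity requires. Observables need be neither bounded nor continuous, and their dependence on distant cycles is measured in $L^1$ only. We also show that the natural fixed-time analogue of the theorem of \cite{G10} is false, and that it fails at index one only. The main tool is Jakubowski's principle of conditioning \cite{Ja}, also used in \cite{EJV}, which we apply backward in time up to a stopping time.

Section \ref{sec:model} introduces the model and the observables. Section \ref{sec:limits} states the comparison with independent sums, the classification of limit laws, its explicit form for the observables of \cite{Z}, and the optimality of the hypotheses. Section \ref{sec:concl} sums up. The proofs are collected in the appendices.

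\section{Definition of the model and of the observables}
\label{sec:model}

Let $p$ be a probability distribution on $\{1,2,\ldots\}$ with mean $\mu<\infty$ and tail $Q(x):=\sum_{s>x}p(s)$. It may be periodic. Let $S_1,S_2,\ldots$ be independent waiting times such that $S_2,S_3,\ldots$ have law $p$ and $\prob[S_1=s]=Q(s-1)/\mu$. Put $T_n:=S_1+\cdots+S_n$, and let $X_t$ be the indicator of the event $t\in\{T_n\}_{n\ge1}$. The sequence $X:=\{X_t\}_{t\ge1}$ is stationary \cite{Z}.

An \textit{observable} is a real measurable function $G$ on binary sequences. With $\mathcal T$ the left shift, we set
\[
Z_n:=G(\mathcal T^nX),\qquad A_t:=\sum_{n=0}^{t-1}Z_n,
\]
so that $A_t/t$ is the empirical mean. We call $G$ \textit{admissible} if $\Ex[Z_0]=0$ and, for some constant $K$,
\begin{equation}
\Ex\big[\,|Z_0|\;\big|\;S_2,S_3,\ldots\big]\le K\qquad\prob\mbox{-a.s.}
\label{adm}
\end{equation}
After centering, every bounded observable is admissible, and so is every integrable function of $S_1$. The memory of $G$ can be measured in symbols or in waiting times:
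\[
d_m:=\Ex\big|Z_0-\Ex[Z_0|X_1,\ldots,X_m]\big|,\qquad
\delta_k:=\Ex\big|Z_0-\Ex[Z_0|S_1,\ldots,S_k]\big|.
\]
The hypothesis of \cite{Z} is that $G$ is bounded and $\sum_md_m<\infty$. Since $S_1,\ldots,S_m$ determine $X_1,\ldots,X_m$, we have $\delta_m\le2d_m$. The \textit{memory scale} of $G$ is
\begin{equation}
w_t:=\min\{m\ge1:\ m^2\ge tD_m\},\qquad D_m:=1+\delta_1+\cdots+\delta_m.
\label{scale}
\end{equation}
Martingale convergence gives $\delta_k\to0$, so that $\sqrt t\le w_t=o(t)$ always. If $\sum_k\delta_k<\infty$, then $w_t=O(\sqrt t)$. If $\delta_k=O(k^{-\gamma})$ with $0<\gamma<1$, then $w_t=O(t^{1/(1+\gamma)})$.

Write $Z_0=g(S_1,S_2,\ldots)$. The length of the first complete cycle and the \textit{cycle sum} are
\[
S:=S_2,\qquad Y:=\sum_{n=T_1}^{T_2-1}Z_n=\sum_{j=1}^{S}g(j,S_3,S_4,\ldots).
\]
As $\prob[S\ge j]=\mu\,\prob[S_1=j]$, an admissible observable has $\Ex|Y|<\infty$ and $\Ex[Y]=0$. We write $\Ex[V;E]$ for $\Ex[V\one_E]$. The letters $c$ and $C$ denote positive constants whose values may change.

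\section{Limit theorems}
\label{sec:limits}

\subsection{Comparison with independent sums}

Let $(\tilde S_k,\tilde Y_k)$, $k\ge1$, be independent copies of $(S,Y)$. For real $\theta$ define
\[
A_t(\theta):=A_t-\theta t,\qquad
\tilde A_t(\theta):=\sum_{k=1}^{n_t}(\tilde Y_k-\theta\tilde S_k),\qquad n_t:=\lfloor t/\mu\rfloor.
\]
The number of terms of $\tilde A_t(\theta)$ is deterministic, but the centering has become random. The following theorem, proved in Appendix \ref{app:comp}, requires neither regular variation nor a rate of decay of $\delta_k$.

\begin{theorem}
\label{th:comp}
Let $G$ be admissible and let $t$ go to infinity along any infinite set of integers. Let $\theta_t$ be bounded and $a_t/w_t\to\infty$. Then $A_t(\theta_t)/a_t$ is tight if and only if $\tilde A_t(\theta_t)/a_t$ is tight, and in this case the difference of their characteristic functions tends to zero pointwise. In particular, one of them converges in distribution if and only if the other does, and the limits agree.
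\end{theorem}

\subsection{Domains of attraction}

We say that $G$ \textit{has a limit law} if $(A_t-b_t)/a_t$ converges in distribution to a non-constant random variable for some real $b_t$ and some $a_t\to\infty$. By convergence of types, the limit is then unique up to an affine map.

Let $[y]_x:=\max\{-x,\min\{y,x\}\}$. For all large $x$, the equation
\[
\Ex\big[\,[Y-\theta S]_x\big]=0
\]
has a unique solution $\theta=\vartheta(x)$, and $\vartheta(x)\to0$; see (\ref{slope}). We define the \textit{recentered tails}
\[
H_\pm(x):=\prob\big[\pm(Y-\vartheta(x)S)>x\big],\qquad H:=H_++H_-.
\]
Our main result is proved in Appendix \ref{app:main}.

\begin{theorem}
\label{th:main}
Let $G$ be admissible with $\sum_k\delta_k<\infty$.
\begin{enumerate}[(i)]
\item If $\Ex[Y^2]<\infty$, then $A_t/\sqrt t$ converges in distribution to a centered Gaussian law with some variance $v\ge0$, and $A_t$ is tight when $v=0$. Conversely, if $(A_t-b_t)/\sqrt t$ is tight along some subsequence for some $b_t$, then $\Ex[Y^2]<\infty$.
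\item If $\Ex[Y^2]=\infty$, then $G$ has a limit law if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $Y$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$;
\item $H$ is regularly varying with index $-1$, and $H_+/H$ has a limit $q$.
\end{enumerate}
\end{enumerate}
In case (a), if $a_t$ is the classical norming of $\tilde A_t(0)$, then $A_t/a_t$ has the same limit as $\tilde A_t(0)/a_t$. In case (b), if $a_t\to\infty$ and $n_tH(a_t)\to1$, then $(A_t-t\vartheta(a_t))/a_t$ converges to the stable law of index 1 with characteristic function
\[
\exp\int\big(e^{\ii ux}-1-\ii u[x]_1\big)\big(q\one_{\{x>0\}}+(1-q)\one_{\{x<0\}}\big)\frac{dx}{x^2}.
\]
\end{theorem}

Since $|Y|\le S\sup|G|$, part $(i)$ contains the asymptotic normality proved in \cite{Z}. The proof of sufficiency in part $(ii)$ uses summability only to ensure $a_t/w_t\to\infty$. Thus, when $\delta_k=O(k^{-\gamma})$ with $0<\gamma<1$, sufficiency persists for all indices $\alpha<1+\gamma$.

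In view of \cite{G10}, one would expect $(b)$ to be just $(a)$ with $\alpha=1$. The examples of Appendix \ref{app:ex} show that both implications fail.

\begin{proposition}
\label{prop:ex}
Each of the following occurs for some $p$ and some bounded centered observable that depends on $S_1$ only:
\begin{enumerate}[(i)]
\item $Y$ is in the domain of attraction of a stable law of index 1, but $G$ has no limit law;
\item $G$ has a stable limit law of index 1, but $Y$ is in no domain of attraction.
\end{enumerate}
\end{proposition}

We remark that the proofs of Theorems \ref{th:comp} and \ref{th:main} use only the cycle decomposition that opens Appendix \ref{app:comp}, ergodicity of the cycles, and the estimates of Lemma \ref{lem:dep}. These are also available for a tower of finite measure over a mixing Gibbs--Markov map, when the observable is centered and the Lipschitz constants of $Y$ on the partition elements have finite mean. Indeed, the transfer operator then maps the functions $\Phi(S,Y)$ of that lemma into a bounded set of Lipschitz functions, and its spectral gap \cite{AD} gives the estimates with an exponentially small $\delta_j$. For such towers, the hypotheses of \cite[Theorem 3.1]{G07} on the return time and on maximal partial sums can therefore be dropped.

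\subsection{Observables approximated by finitely many symbols}

For the observables of \cite{Z}, only long runs of zeros matter. For $m\ge0$ put
\[
r_m:=\prob[X_1=\cdots=X_m=0]=\frac1\mu\sum_{s\ge m}Q(s),\qquad
\kappa_m:=\Ex[Z_0\,|\,X_1=\cdots=X_m=0],
\]
with $\kappa_m:=0$ if $r_m=0$, and for $s\ge1$ put
\[
h(s):=\frac{s}{\lceil s/2\rceil}\sum_{0\le m<\lceil s/2\rceil}\kappa_m.
\]
Let $W_\alpha$ be the totally skewed stable variable with characteristic function
\[
\exp\int_0^\infty\big(e^{\ii ux}-1-\ii ux\one_{\{x\le1\}}\big)\,\alpha x^{-\alpha-1}dx .
\]
The next theorem, proved in Appendix \ref{app:sym}, answers the question of \cite{Z} in its original setting.

\begin{theorem}
\label{th:sym}
Let $G$ be bounded and centered with $\sum_md_m<\infty$.
\begin{enumerate}[(i)]
\item $A_t/\sqrt t$ converges to a possibly degenerate Gaussian law if and only if $\sum_mr_m\kappa_m^2<\infty$.
\item If this series diverges, then $G$ has a Gaussian limit law if and only if $h(S)$ is in the Gaussian domain of attraction.
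\item $G$ has a non-Gaussian limit law if and only if $Q$ is regularly varying with index $-\alpha$ for some $\alpha\in[1,2)$ and $\kappa_m$ does not tend to zero. In this case $\kappa_m$ has a limit $\kappa$, and $(A_t-t\theta_t)/a_t$ converges in distribution to $\kappa W_\alpha$, where
\[
n_tQ(a_t)\to1,\qquad\theta_t:=\frac{\Ex[Y;S\le a_t]}{\Ex[S;S\le a_t]}.
\]
\end{enumerate}
\end{theorem}

The number $\kappa$ plays the role that the value at the neutral fixed point plays for intermittent maps \cite{G04}. Here both its existence and the regular variation of $Q$ follow from the existence of a non-Gaussian limit law.

If $G$ depends on finitely many symbols and $p$ has unbounded support, then $\kappa_m=G(0,0,\ldots)$ for large $m$. Hence $(i)$ holds exactly when $\Ex[S^2]<\infty$ or $G(0,0,\ldots)=0$. For instance, the estimators of $p(s)$ and of the autocovariance at lag $\tau$ proposed in \cite{Z} have, after centering, $\kappa=-p(s)$ and $\kappa=-\Ex[X_1X_{\tau+1}]$. When these numbers are not zero and $Q$ is as in $(iii)$, the estimation errors are asymptotically stable and of order $a_t/t$, around the shift $\theta_t$.

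\subsection{Optimality}

The memory scale cannot be lowered, whatever the non-deterministic waiting time and however slowly the series of the $\delta_k$ is allowed to diverge. The proof is in Appendix \ref{app:opt}.

\begin{theorem}
\label{th:opt}
Assume that $p$ is not a point mass. Let $\epsilon_k\ge k^{-2}$ be non-increasing and tend to zero, with $\sum_k\epsilon_k=\infty$. Define $\hat w_t$ by (\ref{scale}) with $\epsilon_k$ in place of $\delta_k$. There exists a bounded centered observable with $|Y|\le1$ and $\delta_k\le\epsilon_k$ for all $k$, such that no subsequence of $A_t/\hat w_t$ tends to zero in probability.
\end{theorem}

Here $\hat w_t/\sqrt t\to\infty$, so that $\tilde A_t(0)/\hat w_t\to0$ in probability. Thus the conclusion of Theorem \ref{th:comp} fails for $a_t=\hat w_t\ge w_t$. Moreover, $A_t/\sqrt t$ has no tight subsequence although $Y$ is bounded, so summability cannot be relaxed in Theorem \ref{th:main}.

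Condition (\ref{adm}) cannot be replaced by integrability either. If $Z_0=X_1(f(S_2)-f(S_3))$ with $f(S)$ integrable but not square integrable, then $\delta_k=0$ for $k\ge3$ and $\Ex[Y^2]=\infty$, whereas $A_t$ telescopes and is tight.

\section{Conclusions}
\label{sec:concl}

For every stationary renewal binary sequence and every admissible observable with summable memory, we have decided whether the empirical mean has a limit law, and we have identified this law and its norming. The classical domains of attraction give the answer except at index one, where the centering interacts with the fluctuations of the waiting times. For the observables of \cite{Z}, only Gaussian and totally skewed stable laws occur. The other problem raised in \cite{Z}, that of large deviations, is not addressed here.

\appendix

\section{Proof of Theorem \ref{th:comp}}
\label{app:comp}

Extend $X$ to a stationary sequence indexed by $\mathbb Z$, and put $Z_n:=G(X_{n+1},X_{n+2},\ldots)$ for all $n$. Label the renewal times backward, $\cdots<\tau_1<\tau_0\le0<\tau_{-1}<\cdots$, and set
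\[
U_k:=\tau_{k-1}-\tau_k,\qquad
Y_k:=\sum_{n=\tau_k}^{\tau_{k-1}-1}Z_n=\sum_{j=1}^{U_k}g(j,U_{k-1},U_{k-2},\ldots).
\]
Let $\prob_*$ be the law that makes $U:=\{U_k\}_{k\in\mathbb Z}$ i.i.d.\ with distribution $p$. Under $\prob_*$, the pairs $(U_k,Y_k)$ form a stationary ergodic sequence with the marginal law of $(S,Y)$. By the standard description of a stationary renewal process, the $\prob$-law of $U$ has density $U_0/\mu$ with respect to $\prob_*$, and given $U$ the variable $-\tau_0$ is uniform on $\{0,\ldots,U_0-1\}$. In particular, convergence in $\prob_*$-probability implies convergence in $\prob$-probability. Put $\HH_k:=\sigma(U_j:j\le k)$ and $\GG_k:=\HH_k\vee\sigma(\tau_0)$. For $k\ge0$, the $\prob$-conditional law of $U$ given $\GG_k$ is its $\prob_*$-conditional law given $\HH_k$.

The variable $N_t:=\min\{k\ge0:\tau_k\le-t\}$ is a stopping time for $\{\GG_k\}$, with $N_t\le t$ and $N_t/n_t\to1$ a.s. The sum $A_t(\theta)$ is distributed as $\sum_{n=-t}^{-1}(Z_n-\theta)$, which equals
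\begin{equation}
\sum_{k=1}^{N_t}(Y_k-\theta U_k)+\sum_{n=\tau_0}^{-1}(Z_n-\theta)-\sum_{n=\tau_{N_t}}^{-t-1}(Z_n-\theta).
\label{dec}
\end{equation}
Since $\tau_{N_t}$ is the last renewal time not exceeding $-t$, the two boundary sums have the same law. They are therefore tight, uniformly in $t$ and in bounded $\theta$. In particular, the ergodic theorem gives $A_t/t\to0$ in probability.

\begin{lemma}
\label{lem:dep}
Let $\Phi:\mathbb R^2\to\mathbb C$ satisfy $\Phi(0,0)=0$ and $|\Phi(s,y)-\Phi(s',y')|\le|s-s'|+|y-y'|$. Put $\Phi_k:=\Phi(U_k,Y_k)$. Then, for $j\ge1$,
\[
\Ex_*\big[|\Phi_1|\,\big|\,\HH_0\big]\le\mu(K+1),\qquad
\Ex_*\big|\Ex_*[\Phi_j|\HH_0]-\Ex_*[\Phi_0]\big|\le2\mu\delta_j .
\]
\end{lemma}

\begin{proof}
For every non-negative function $f$ we have $\Ex\sum_{i=1}^Sf(i)=\mu\,\Ex f(S_1)$. Together with (\ref{adm}), this gives the first bound. Write $\Ex[Z_0|S_1,\ldots,S_j]=g_j(S_1,\ldots,S_j)$ and put $Y_j':=\sum_{i=1}^{U_j}g_j(i,U_{j-1},\ldots,U_1)$. The same identity gives $\Ex_*|Y_j-Y_j'|\le\mu\delta_j$. The second bound follows because $\Phi(U_j,Y_j')$ is independent of $\HH_0$.
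\end{proof}

The point of the first bound is that one conditioning makes the cycle sums bounded. We can then use a truncated form of Gordin's martingale decomposition.

\begin{lemma}
\label{lem:max}
There is a constant $C$, independent of $t$ and of $\Phi$ as above, such that
\[
\Ex_*\max_{n\le t}\Big|\sum_{k=1}^n\big(\Ex_*[\Phi_k|\HH_{k-1}]-\Ex_*[\Phi_0]\big)\Big|\le Cw_t .
\]
\end{lemma}

\begin{proof}
We may suppose that $\Phi$ is real. Put $m:=w_t$, $b:=2\mu(K+1)$, and
\[
\eta_k:=\Ex_*[\Phi_{k+1}|\HH_k]-\Ex_*[\Phi_0],\quad
\chi_k:=\sum_{j=0}^{m-1}\Ex_*[\eta_{k+j}|\HH_k],\quad
\rho_k:=\Ex_*[\eta_{k+m}|\HH_k].
\]
Lemma \ref{lem:dep} yields $|\eta_k|\le b$, $|\chi_k|\le bm$, and $\Ex_*|\chi_k|\le2\mu D_m$. Since $\Ex_*|\Ex_*[\eta_j|\HH_0]|$ is non-increasing in $j$, it also yields $\Ex_*|\rho_k|\le2\mu D_m/m$. We have $\Ex_*[\chi_{k+1}|\HH_k]=\chi_k-\eta_k+\rho_k$. Hence the martingale differences $\Delta_{k+1}:=\chi_{k+1}-\Ex_*[\chi_{k+1}|\HH_k]$ satisfy
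\[
\eta_k=\chi_k-\chi_{k+1}+\Delta_{k+1}+\rho_k
\]
and, by stationarity,
\[
\Ex_*[\Delta_1^2]=\Ex_*[\chi_0^2]-\Ex_*[(\chi_0-\eta_0+\rho_0)^2]\le2\,\Ex_*[\chi_0(\eta_0-\rho_0)]\le8b\mu D_m .
\]
By Doob's inequality, the expectation in the statement is at most
\[
2bm+2\sqrt{8b\mu tD_m}+2\mu tD_m/m .
\]
This is at most $Cm$ because $tD_m\le m^2$.
\end{proof}

The next lemma is the principle of conditioning \cite{Ja}. We include its short proof.

\begin{lemma}
\label{lem:cond}
For each $t$, let $\zeta_{t,1},\zeta_{t,2},\ldots$ be real variables adapted to a filtration $\{\mathscr A_k\}_{k\ge0}$, and let $J_t$ be a bounded stopping time. Put $\Pi_{t,n}:=\prod_{k=1}^n\Ex[e^{\ii\zeta_{t,k}}|\mathscr A_{k-1}]$. If $\Pi_{t,J_t}$ converges in probability to a constant $z\ne0$, then $\Ex\exp(\ii\sum_{k\le J_t}\zeta_{t,k})\to z$.
\end{lemma}

\begin{proof}
The variable $J_t':=J_t\wedge\inf\{n\ge0:|\Pi_{t,n+1}|<|z|/2\}$ is a stopping time. As $|\Pi_{t,n}|$ is non-increasing in $n$, we have $\prob[J_t'\ne J_t]\to0$. Optional stopping gives
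\[
\Ex\Big[\Pi_{t,J_t'}^{-1}\exp\Big(\ii\sum_{k\le J_t'}\zeta_{t,k}\Big)\Big]=1 .
\]
The factor $\Pi_{t,J_t'}^{-1}$ is bounded by $2/|z|$ and tends to $1/z$ in probability.
\end{proof}

From now on $\theta_t$ is bounded, and we write
\[
\xi_t:=Y-\theta_tS,\qquad\psi_t(u):=n_t\,\Ex[e^{\ii u\xi_t}-1].
\]

\begin{lemma}
\label{lem:char}
If $u_tw_t\to0$ and $\psi_t(u_t)$ is bounded, then both $\Ex[e^{\ii u_tA_t(\theta_t)}]$ and $\Ex[e^{\ii u_t\tilde A_t(\theta_t)}]$ are equal to $e^{\psi_t(u_t)}+o(1)$.
\end{lemma}

\begin{proof}
The second expectation is $(1+\psi_t(u_t)/n_t)^{n_t}$. For the first, we may pass to a subsequence and assume $\psi_t(u_t)\to\psi$. Put
\[
\varphi_k:=\Ex\big[e^{\ii u_t(Y_k-\theta_tU_k)}-1\,\big|\,\GG_{k-1}\big],\qquad k\ge1 .
\]
The function $(s,y)\mapsto e^{\ii u_t(y-\theta_ts)}-1$ vanishes at the origin and has Lipschitz constant $O(|u_t|)$. Lemma \ref{lem:dep} gives $\sum_{k\le t}|\varphi_k|^2\le Ctu_t^2\to0$, and Lemma \ref{lem:max} gives
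\[
\max_{n\le t}\Big|\sum_{k=1}^n\varphi_k-\frac n{n_t}\psi_t(u_t)\Big|\to0
\]
in probability. Since $N_t\le t$ and $N_t/n_t\to1$, it follows that $\prod_{k\le N_t}(1+\varphi_k)\to e^\psi$ in probability. We conclude by Lemma \ref{lem:cond} and (\ref{dec}), the boundary sums being negligible as $u_t\to0$.
\end{proof}

\begin{lemma}
\label{lem:tight}
Suppose that $\liminf a_t/w_t>0$ and that $A_t(\theta_t)/a_t$ or $\tilde A_t(\theta_t)/a_t$ is tight. Then $\psi_t(u/a_t)$ is bounded for every real $u$.
\end{lemma}

\begin{proof}
We claim that, for some $c>0$, we have $|\psi_t|\le1$ on $[-c/a_t,c/a_t]$ for all large $t$. Otherwise, since $\psi_t$ is continuous and $\psi_t(0)=0$, along a subsequence there are numbers $u_t$ with $u_ta_t\to0$ and $|\psi_t(u_t)|=1$. Tightness and Lemma \ref{lem:char} then give $e^{\psi_t(u_t)}\to1$. This is impossible because $e^z\ne1$ on the unit circle.

Next, the identities $e^{2\ii x}-1=2(e^{\ii x}-1)+(e^{\ii x}-1)^2$ and $|e^{\ii x}-1|^2=2(1-\cos x)$ show that $|\psi_t(2u)|\le4|\psi_t(u)|$. Iterating this bound proves the lemma.
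\end{proof}

Let now $a_t/w_t\to\infty$, and suppose that one of the two sequences of Theorem \ref{th:comp} is tight. By Lemmas \ref{lem:tight} and \ref{lem:char}, both characteristic functions at any point $u$ are equal to $e^{\psi_t(u/a_t)}+o(1)$. L\'evy's continuity theorem, applied along subsequences, shows that the other sequence is tight and completes the proof.

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

In this appendix $w_t$ is of order $\sqrt t$.

\paragraph{Part (i).}
Suppose that $(A_t-b_t)/\sqrt t$ is tight along a subsequence. Along it, $\theta_t:=b_t/t\to0$ by the law of large numbers. By Lemma \ref{lem:tight}, $n_t\Ex[1-\cos(\xi_t/\sqrt t)]$ is bounded, and Fatou's lemma gives $\Ex[Y^2]<\infty$.

Suppose conversely that $\Ex[Y^2]<\infty$. We follow the proof of Gordin's $L^1$ central limit theorem, for which see \cite{EJ}. By Lemma \ref{lem:dep}, the series $\Lambda_k:=\sum_{j\ge1}\Ex_*[Y_{k+j}|\HH_k]$ converges in $L^1(\prob_*)$. The variables $M_k:=Y_k+\Lambda_k-\Lambda_{k-1}$ are stationary ergodic martingale differences under $\prob_*$. The differences $Y_k-\Ex_*[Y_k|\HH_{k-1}]$ are orthogonal in $L^2$, so Lemma \ref{lem:max} gives $\Ex_*|\sum_{k\le n}Y_k|\le C\sqrt n$. Hence $\Ex_*|\sum_{k\le n}M_k|\le C\sqrt n$. Burkholder's weak inequality \cite{Bu} states that
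\[
\prob_*\Big[\sum_{k\le n}M_k^2>\lambda^2\Big]\le\frac3\lambda\,\Ex_*\Big|\sum_{k\le n}M_k\Big|
\]
for $\lambda>0$. Thus $n^{-1}\sum_{k\le n}M_k^2$ is tight, and the ergodic theorem forces $\Ex_*[M_1^2]<\infty$.

By the Billingsley--Ibragimov theorem for stationary ergodic martingale differences \cite{HH}, $t^{-1/2}\sum_{k\le n_t}M_k$ converges under $\prob_*$ to the centered Gaussian law with variance $v:=\Ex_*[M_1^2]/\mu$. By Eagleson's theorem \cite{Ea}, the same holds under every probability measure that is absolutely continuous with respect to $\prob_*$, hence under $\prob$. Choose $\varepsilon_t\to0$ such that $\prob[|N_t-n_t|>\varepsilon_tt]\to0$. Doob's inequality under $\prob_*$, applied on the window $|k-n_t|\le\varepsilon_tt$, shows that $n_t$ can be replaced by $N_t$. Finally,
\[
\sum_{k=1}^{N_t}Y_k=\sum_{k=1}^{N_t}M_k+\Lambda_0-\Lambda_{N_t},
\]
and $\Lambda_{N_t}$ has the $\prob$-law of $\Lambda_0$ by stationarity of $X$. Now (\ref{dec}) gives the Gaussian limit. It also gives tightness of $A_t$ when $v=0$, since then $M_k=0$.

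\paragraph{Limit laws are stable.}
Assume from now on that $\Ex[Y^2]=\infty$. Suppose that $(A_t-b_t)/a_t$ converges to a non-constant $W$. Part $(i)$ implies $a_t/\sqrt t\to\infty$. The law of large numbers implies $a_t=o(t)$, and then $\theta_t:=b_t/t\to0$. By Theorem \ref{th:comp}, $\tilde A_t(\theta_t)/a_t$ converges to $W$, which is therefore infinitely divisible.

Let $t'\sim\lambda t$ be integers, with $\lambda>0$. Then $\tilde A_{t'}(\theta_t)/a_t$ converges to the $\lambda$th convolution power of the law of $W$, and so does $A_{t'}(\theta_t)/a_t$ by Theorem \ref{th:comp}. On the other hand, $A_{t'}(\theta_{t'})/a_{t'}$ converges to $W$. By convergence of types, all the convolution powers have the same type. Hence $W$ is stable with some index $\alpha$, and
\begin{equation}
a_{t'}/a_t\to\lambda^{1/\alpha},\qquad\theta_{t'}-\theta_t=O(a_t/t).
\label{types}
\end{equation}
In particular, $a_t$ is regularly varying with index $1/\alpha$ and $a_{t+1}\sim a_t$. As $a_t=o(t)$, we have $\alpha\ge1$.

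\paragraph{Index larger than one.}
If $\alpha>1$, then summing (\ref{types}) over $t,2t,4t,\ldots$ gives $\theta_t=O(a_t/t)$. It follows that $\theta_t(\sum_{k\le n_t}\tilde S_k-t)/a_t\to0$ a.s. Thus $(\tilde A_t(0)-b_t)/a_t$ converges to $W$, which is $(a)$. Conversely, if $(a)$ holds, then $\tilde A_t(0)/a_t$ has a non-constant limit for the classical norming, because $\Ex[Y]=0$ and $\alpha>1$. This norming satisfies $a_t/\sqrt t\to\infty$ because $\Ex[Y^2]=\infty$, so Theorem \ref{th:comp} applies.

\paragraph{The function $\vartheta$.}
The function $F(x,\theta):=\Ex[[Y-\theta S]_x]$ is non-increasing in $\theta$, and for $-1\le\theta<\theta'\le1$
\begin{equation}
\Ex\big[S;|Y|+S\le x\big]\le\frac{F(x,\theta)-F(x,\theta')}{\theta'-\theta}\le\mu .
\label{slope}
\end{equation}
As $x\to\infty$, the left-hand side tends to $\mu\ge1$ and $F(x,0)$ tends to $0$. Hence, for large $x$, the zero $\vartheta(x)$ exists and is unique, and
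\begin{equation}
\vartheta(x)=(1+o(1))\frac{F(x,0)}\mu,\qquad|\vartheta(x)-\theta|\le2|F(x,\theta)|\quad\mbox{for }|\theta|\le1 .
\label{theta}
\end{equation}
For large $x<y$ we have $|F(y,\vartheta(x))|=|F(y,\vartheta(x))-F(x,\vartheta(x))|\le(y-x)H(x)$. So $\vartheta$ is Lipschitz with $|\vartheta'|\le2H$ almost everywhere, that is,
\begin{equation}
|\vartheta(y)-\vartheta(x)|\le2\int_x^yH(z)\,dz .
\label{lip}
\end{equation}
We also note that, since $xQ(x)\to0$,
\begin{equation}
\theta_t'-\theta_t=O(a_t/t)\quad\mbox{implies}\quad n_t\prob\big[|\theta_t'-\theta_t|S>\varepsilon a_t\big]\to0\mbox{ for all }\varepsilon>0 .
\label{pert}
\end{equation}

\paragraph{Index one.}
We use the classical criterion for triangular arrays \cite[Chapter VII]{JS}. If $\nu$ is a L\'evy measure without atoms, then $\tilde A_t(\theta_t)/a_t$ converges to the law with characteristic exponent $\ii u\gamma+\int(e^{\ii ux}-1-\ii u[x]_1)\nu(dx)$ if and only if
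\begin{gather}
n_t\prob[\pm\xi_t>xa_t]\to\nu\{y:\pm y>x\}\quad\mbox{for all }x>0,\label{c1}\\
n_tF(a_t,\theta_t)/a_t\to\gamma,\label{c2}\\
\lim_{\varepsilon\downarrow0}\limsup_{t\uparrow\infty}\,n_t\Ex\big[(\xi_t/a_t)^2\wedge\varepsilon^2\big]=0.\label{c3}
\end{gather}

Suppose that the limit $W$ above has index 1. Then (\ref{c1}) holds with limits $c_\pm/x$, where $c_++c_->0$. Let $x_t\to x>0$. Conditions (\ref{c1}) and (\ref{c2}) give $F(x_ta_t,\theta_t)=O(a_t/t)$, so that $\vartheta(x_ta_t)-\theta_t=O(a_t/t)$ by (\ref{theta}). Then (\ref{pert}) and (\ref{c1}) yield $n_tH_\pm(x_ta_t)\to c_\pm/x$. Since $a_t\to\infty$ and $a_{t+1}\sim a_t$, as $y\to\infty$ we can choose $t$ with $a_t\sim y$. We obtain $H(xy)/H(y)\to1/x$ and $H_+(y)/H(y)\to c_+/(c_++c_-)$, which is $(b)$.

Conversely, assume $(b)$. A sequence $a_t\to\infty$ with $n_tH(a_t)\to1$ exists and is regularly varying with index 1 \cite[Theorem 1.5.12]{BGT}. Take $\theta_t:=\vartheta(a_t)$, so that (\ref{c2}) holds with $\gamma=0$. By (\ref{lip}), $\vartheta(xa_t)-\theta_t=O(a_t/t)$ for every $x>0$. Hence (\ref{pert}) gives (\ref{c1}) with the limits $q/x$ and $(1-q)/x$. By Potter's bound \cite[Theorem 1.5.6]{BGT}, there is $y_0$ such that $H(y)\le CH(a_t)(a_t/y)^{3/2}$ for $y_0\le y\le a_t$. For these $y$, Markov's inequality and (\ref{lip}) give
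\[
\prob[|\xi_t|>2y]\le H(y)+\frac{\mu\,|\vartheta(a_t)-\vartheta(y)|}{y}\le CH(a_t)\Big(\frac{a_t}y\Big)^{3/2}.
\]
Integrating against $y\,dy$, we find $n_t\Ex[(\xi_t/a_t)^2\wedge\varepsilon^2]\le Ct/a_t^2+C\sqrt\varepsilon$ for $\varepsilon\le1$, which proves (\ref{c3}). Theorem \ref{th:comp} transfers the resulting convergence to $A_t(\theta_t)/a_t$.

\section{Proof of Proposition \ref{prop:ex}}
\label{app:ex}

For $s\ge2$, let $f(s)$ be the distance from $s$ to the set $\bigcup_{j\ge1}[4^j,2\cdot4^j]$. Put $f(0):=0$. In both examples $p(1)>0$, and we choose $f(1)$ so that $\Ex[f(S)]=0$. The observable $Z_0:=f(S_1)-f(S_1-1)$ is bounded and centered, and $Y=f(S)$.

For integers $4^j\le v<4^{j+1}$ put $\iota(v):=v+2\cdot4^{j+1}$. Then $f(\iota(v))=v$ and $\iota(v)\le9v$. Put $m_v:=(v\ln v)^{-2}$ and $s_i:=4^{4^i}$. Below, $v$ and $i$ range over all sufficiently large integers. We have
\[
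\sum_{v>x}m_v\sim\frac1{x\ln^2x},\qquad\sum_{v>x}(v-x)m_v\sim\frac1{\ln x}.
\]

To prove $(i)$, let $p$ give mass $m_v$ to $\iota(v)$, mass $2^{-i}/s_i$ to $s_i$, and the remaining mass to 1. The mean is finite. The variable $Y$ is bounded below and $\prob[Y>x]\sim1/(x\ln^2x)$, so $Y$ is attracted to a stable law of index 1. By (\ref{theta}), $\vartheta(x)\sim-1/(\mu\ln x)$. With $x_i:=s_i/(2\mu\ln s_i)$, both $|\vartheta(x_i)|s_i$ and $|\vartheta(4x_i)|s_i$ are asymptotic to $2x_i$. As $f(s_i)=0$, for large $i$
\[
H(x_i)\ge\frac{2^{-i}}{s_i},\qquad
H(4x_i)\le\prob[|Y|>x_i]+Q(s_i)\le\frac C{s_i\ln s_i}\le\frac{C4^{-i}}{s_i}.
\]
Thus $H$ is not regularly varying. By Theorem \ref{th:main}, $G$ has no limit law.

To prove $(ii)$, define $y_i$ by $2y_i\ln y_i=s_i$ and put $E:=\bigcup_i[y_i,3y_i/2]$. Place the mass $m_v$ at $\iota(v)$ if $v\notin E$, and at $\lceil2v\ln v\rceil$ if $v\in E$. The latter points lie in the intervals $[s_i,2s_i]$, where $f$ vanishes. Their contribution to the mean is $O(\sum_i1/\ln y_i)$, which is finite. If the ranges of $v$ and $i$ start far enough, then we can share the remaining mass between 1 and 3 in such a way that $\mu=2$.

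Since $\sum_{v\in E,\,v>x}vm_v=O(\ln^{-2}x)$, formula (\ref{theta}) gives $\vartheta(x)\sim-1/(2\ln x)$. On the mass labeled by $v$, the variable $Y-\vartheta(x)S$ equals $v+|\vartheta(x)|\iota(v)$ or $|\vartheta(x)|\lceil2v\ln v\rceil$. For fixed $\varepsilon>0$ and large $x$, either number is above $x$ when $v>(1+\varepsilon)x$ and below $x$ when $v<(1-\varepsilon)x$. Hence $H_+(x)\sim1/(x\ln^2x)$, while $H_-(x)=0$ for large $x$. So condition $(b)$ holds. However, $Y$ takes no value in $[y_i,3y_i/2]$ for large $i$, so its tail is not regularly varying with a negative index. Moreover $\Ex|Y|^{3/2}=\infty$, which excludes the Gaussian domain of attraction.

\section{Proof of Theorem \ref{th:sym}}
\label{app:sym}

We may assume $|G|\le1$. We put $d_0:=\Ex|Z_0|$.

\paragraph{Parts (i) and (ii).}
Write $V_j:=g(j,S_3,S_4,\ldots)$, so that $Y=\sum_{j\le S}V_j$, and define
\[
\Gamma:=\sum_{0\le m<j\le S}|V_j-\kappa_m| .
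\]
The event $\{S_1>m\}$ is an atom of $\sigma(X_1,\ldots,X_m)$. Therefore
\begin{equation}
\Ex\big[|Z_0-\kappa_m|;S_1>m\big]\le d_m ,
\label{atom}
\end{equation}
and $\Ex[\Gamma]\le\mu\sum_{m\ge0}d_m<\infty$.

Put $k:=\lceil S/2\rceil$, $\bar\kappa:=h(S)/S=k^{-1}\sum_{m<k}\kappa_m$, and $e_j:=|V_j-\bar\kappa|\le2$. Averaging over $m<k$ gives $k\sum_{j=k}^Se_j\le\Gamma$. Next, sum the inequality $|\kappa_m-\bar\kappa|\le|V_j-\kappa_m|+e_j$ over $m<k\le j\le S$. As $S-k+1\ge k$, we get $k\sum_{m<k}|\kappa_m-\bar\kappa|\le2\Gamma$. For $j<k$ we have
\[
je_j\le\sum_{m<j}|V_j-\kappa_m|+\sum_{m<k}|\kappa_m-\bar\kappa| .
\]
These three bounds and $S\le2k$ yield $\sum_{j\le S}je_j\le5\Gamma$. Consequently
\begin{equation}
(Y-h(S))^2\le\Big(\sum_{j\le S}e_j\Big)^2\le4\sum_{j\le S}je_j\le20\,\Gamma ,
\label{L2}
\end{equation}
so $Y-h(S)$ is square integrable. Moreover
\[
\sum_{0\le m<j\le S}|\kappa_m^2-\bar\kappa^2|\le2\sum_{0\le m<j\le S}\big(|V_j-\kappa_m|+e_j\big)\le12\,\Gamma .
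\]
The sum of $\kappa_m^2$ over these pairs has expectation $\mu\sum_mr_m\kappa_m^2$, and the sum of $\bar\kappa^2$ lies between $h(S)^2/2$ and $h(S)^2$. Thus $\Ex[Y^2]<\infty$ if and only if $\sum_mr_m\kappa_m^2<\infty$, and $(i)$ follows from Theorem \ref{th:main}. Part $(ii)$ follows from the same theorem and (\ref{L2}), because centered independent sums with finite variance are negligible on scales much larger than $\sqrt t$.

\paragraph{Part (iii).}
We need the following lemma.

\begin{lemma}
\label{lem:kappa}
Suppose that $Q(m)\ge m^{-\beta}$ for all large $m$, with $1<\beta<2$. Then $\kappa_m=\kappa+O(m^{\beta-2})$ for some $\kappa$. If $\kappa=0$, then $\liminf_{x\uparrow\infty}x^2\prob[|Y|>x]=0$.
\end{lemma}

\begin{proof}
We have $\mu r_m\ge mQ(2m)\ge cm^{1-\beta}$. Since $d_m\le2d_j$ for $j\le m$, summability gives $d_m\le C/m$. By (\ref{atom}),
\begin{equation}
|\kappa_n-\kappa_m|\le d_m/r_n\quad\mbox{for }n\ge m .
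\label{cauchy}
\end{equation}
This is $O(m^{\beta-2})$ for $m\le n\le2m$, and dyadic summation proves the first assertion.

Let $\kappa=0$ and fix $\gamma\in(\beta-1,1)$. As $n^\gamma r_n\to\infty$, there are infinitely many $m$ such that $n^\gamma r_n\ge m^\gamma r_m$ for all $n\ge m$. For these $m$, (\ref{cauchy}) gives
\[
|\kappa_m|\le\sum_{i\ge0}\frac{d_{2^im}}{r_{2^{i+1}m}}\le\frac C{mr_m},\qquad
\sum_{l<m}|\kappa_l|\le m|\kappa_m|+\sum_{l<m}\frac{d_l}{r_m}\le\frac C{r_m}.
\]
Hence $|h(s)|\le x_m:=2C/r_m$ for $s\le2m$, and
\[
x_m^2\,\prob[|h(S)|>x_m]\le x_m^2Q(2m)\le\frac{4C^2\mu}{mr_m}\to0 .
\]
Since $x_m\to\infty$ and $Y-h(S)$ is square integrable, we get $x_m^2\prob[|Y|>2x_m]\to0$ along these $m$.
\end{proof}

Suppose that $G$ has a non-Gaussian limit law. Theorem \ref{th:main}$(i)$ implies $\Ex[Y^2]=\infty$. By Appendix \ref{app:main}, the limit is stable with an index $\alpha\in[1,2)$, the norming $a_t$ is regularly varying with index $1/\alpha$, $\theta_t\to0$, and
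\begin{equation}
n_t\prob[|\xi_t|>xa_t]\to cx^{-\alpha}\quad\mbox{for all }x>0 .
\label{tail}
\end{equation}
As $|\xi_t|\le2S$ for large $t$, we have $\liminf tQ(a_t)>0$. So Lemma \ref{lem:kappa} applies with every $\beta\in(\alpha,2)$.

We claim that $\kappa\ne0$. If $\alpha>1$, then $Y$ is in the domain of attraction of the limit, so $x^2\prob[|Y|>x]\to\infty$ and the lemma excludes $\kappa=0$. If $\alpha=1$ and $\kappa=0$, then the choice $\beta<3/2$ gives $\sum_m\kappa_m^2<\infty$, which contradicts $\Ex[Y^2]=\infty$.

Now $h(s)/s\to\kappa\ne0$, and (\ref{L2}) gives
\begin{equation}
n_t\prob[|Y-h(S)|>\varepsilon a_t]\to0\quad\mbox{for all }\varepsilon>0 .
\label{negl}
\end{equation}
Thus (\ref{tail}) becomes $n_tQ(xa_t)\to c(|\kappa|x)^{-\alpha}$. Since $a_{t+1}\sim a_t$, the tail $Q$ is regularly varying with index $-\alpha$.

Conversely, let $Q$ be regularly varying with index $-\alpha$, where $1\le\alpha<2$, and suppose that $\kappa_m$ does not tend to zero. Lemma \ref{lem:kappa} gives $\kappa_m\to\kappa\ne0$. With $a_t$ and $\theta_t$ as in the statement, we have $a_t/\sqrt t\to\infty$, $\theta_t\to0$, $|\xi_t|\le2S$, and $\Ex[\xi_t;S\le a_t]=0$. Therefore
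\[
\psi_t(u/a_t)=n_t\,\Ex\big[e^{\ii u\xi_t/a_t}-1-\ii u(\xi_t/a_t)\one_{\{S\le a_t\}}\big].
\]
Fix $\varepsilon\in(0,1)$. The event $\{S\le\varepsilon a_t\}$ contributes at most $2u^2n_ta_t^{-2}\Ex[S^2;S\le\varepsilon a_t]$ in modulus. By Karamata's theorem \cite{BGT}, this bound tends to $2u^2\alpha\varepsilon^{2-\alpha}/(2-\alpha)$. The complementary event has probability asymptotic to $\varepsilon^{-\alpha}/n_t$. Conditionally on it, $S/a_t$ converges to the law with density $\alpha\varepsilon^\alpha x^{-\alpha-1}$ on $(\varepsilon,\infty)$, and $(\xi_t-\kappa S)/a_t\to0$ in probability by (\ref{negl}). The integrand is bounded, so the contribution of this event tends to
\[
\int_\varepsilon^\infty\big(e^{\ii u\kappa x}-1-\ii u\kappa x\one_{\{x\le1\}}\big)\,\alpha x^{-\alpha-1}dx .
\]
Letting $\varepsilon\downarrow0$ and applying Lemma \ref{lem:char}, we obtain convergence to $\kappa W_\alpha$.

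\section{Proof of Theorem \ref{th:opt}}
\label{app:opt}

The idea is to encode in the waiting times a second renewal sequence with a prescribed heavy tail.

\paragraph{The observable.}
Pick $s_*$ with $q:=p(s_*)\in(0,1)$. Let $L_0$ be a non-negative integer variable with
\[
\prob[L_0=m]=\frac{\epsilon_{2m}-\epsilon_{2m+2}}{2\epsilon_2m}\quad\mbox{for }m\ge1,
\qquad\mbox{so that}\qquad\Ex[L_0;L_0\ge m]=\frac{\epsilon_{2m}}{2\epsilon_2}.
\]
For integers $r\ge0$ put $\lambda_0(r):=\max\{m\ge0:\prob[L_0\ge m]\ge q^r\}$ and $\lambda(r):=\max\{\lambda_0(r),r\}$. The function $\lambda$ is non-decreasing and $\lambda(0)=0$. If $R$ is an integer variable with $\prob[R\ge r]=q^r$ for $r\ge0$, then
\[
q\,\prob[L_0\ge m]\le\prob[\lambda_0(R)\ge m]\le\prob[L_0\ge m].
\]
Using $\epsilon_k\ge k^{-2}$ to absorb the geometric tail of $R$, we see that $L:=\lambda(R)$ satisfies, for all positive integers $k$ and $w$,
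\begin{equation}
\Ex[L;L>k/2]\le C\epsilon_k,\qquad
\Ex[L(L\wedge w)]\ge\frac q{2\epsilon_2}\sum_{m=1}^w\epsilon_{2m}\ge c\Big(1+\sum_{k=1}^w\epsilon_k\Big).
\label{L}
\end{equation}

For a sequence $\omega=(\omega_1,\omega_2,\ldots)$, let $R_j$ be the number of consecutive entries equal to $s_*$ starting from position $j$. Let $I(\omega)$ be the indicator of the event that $\lambda(R_j)<j$ for all $j\ge1$. Let $\bar I$ be its mean when the entries are i.i.d.\ with law $p$. The events $\{\lambda(R_j)<j\}$ are decreasing in the indicators $\one_{\{\omega_i=s_*\}}$, so they are positively correlated by Harris' inequality. Hence $\bar I\ge\prod_{j\ge1}\prob[L<j]$, which is positive because $\Ex[L]<\infty$ and $\prob[L=0]>0$. We define
\[
Z_0:=\one_{\{S_1=1\}}\big(I(S_2,S_3,\ldots)-\bar I\big).
\]
Then $Y_k=I_{k-1}-\bar I$, where $I_k:=I(U_k,U_{k-1},\ldots)$.

Replace the entries $\omega_k,\omega_{k+1},\ldots$ by a value different from $s_*$. This can change $I$ only if some $j$ satisfies $\lambda(R_j)\ge j$ and $j+R_j>k$, in which case $2\lambda(R_j)>k$. Hence
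\[
\delta_k\le2\sum_{j\ge1}\prob[L\ge j,\,L>k/2]=2\,\Ex[L;L>k/2]\le C\epsilon_k .
\]
A small multiple of this observable thus satisfies the bounds of the theorem, and it remains to study $A_t$.

\paragraph{The second renewal sequence.}
Let $\sigma_0<\sigma_1<\cdots$ be the indices $k\ge0$ with $I_k=1$. They are stopping times for $\{\GG_k\}$, finite by the ergodic theorem. Suppose that $I_k=1$, so that $U_k\ne s_*$. Among the conditions that define $I_{k+n}$, those with $j>n$ hold automatically, and those with $j\le n$ involve only $U_{k+1},\ldots,U_{k+n}$. Therefore $B_i:=\sigma_i-\sigma_{i-1}$ is independent of $\GG_{\sigma_{i-1}}$, and its law does not depend on $i$. The ergodic theorem gives $\Ex[B_1]=1/\bar I$. If $U_{k+1}=\cdots=U_{k+r}=s_*$ with $r\ge1$, then $I_{k+n}=0$ for $1\le n<r+\lambda(r)$. So $B_1$ stochastically dominates $L$. By (\ref{L}) and the minimality of $\hat w_t$,
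\begin{equation}
t\,\hat w_t^{-2}\,\Ex[B_1(B_1\wedge\hat w_t)]\ge c\quad\mbox{for all large }t .
\label{lower}
\end{equation}

The variable $J_t:=\min\{i\ge0:\sigma_i\ge N_t\}$ is a bounded stopping time for $\{\GG_{\sigma_i}\}$, and $J_t/n_t\to\bar I$ a.s. We have
\[
\Big|\sum_{k=1}^{N_t}Y_k-\sum_{i=1}^{J_t}(1-\bar IB_i)\Big|\le\sigma_0+(\sigma_{J_t}-N_t),
\]
and the two terms on the right have the same law by stationarity of $X$. Put $\zeta:=\bar IB_1-1$ and $\hat\psi_t(u):=\bar In_t\Ex[e^{-\ii u\zeta}-1]$. Lemma \ref{lem:cond} and (\ref{dec}) show that
\begin{equation}
\Ex[e^{\ii u_tA_t}]=e^{\hat\psi_t(u_t)}+o(1)\quad\mbox{whenever $u_t\to0$ and $\hat\psi_t(u_t)$ is bounded.}
\label{second}
\end{equation}

\paragraph{The lower bound.}
Suppose that $A_t/\hat w_t\to0$ in probability along a subsequence. Then $\hat\psi_t(1/\hat w_t)\to0$ along it. Otherwise, by continuity, there would be $\varepsilon\in(0,1)$ and, for infinitely many $t$ in the subsequence, numbers $u_t\in(0,1/\hat w_t]$ with $|\hat\psi_t(u_t)|=\varepsilon$. But (\ref{second}) would give $e^{\hat\psi_t(u_t)}\to1$, which is impossible.

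The function $\phi(x):=x-\sin x+1-\cos x$ is non-negative on $[-1,0]$ and satisfies $\phi(x)\ge c\min\{x,x^2\}$ for $x\ge0$. Since $\Ex[\zeta]=0$,
\[
\bar In_t\,\Ex[\phi(\zeta/\hat w_t)]=\operatorname{Im}\hat\psi_t(1/\hat w_t)-\operatorname{Re}\hat\psi_t(1/\hat w_t)\to0 .
\]
We have $\zeta\ge-1$, and $\zeta\ge\bar IB_1/2$ when $B_1\ge2/\bar I$. It follows that
\[
t\,\hat w_t^{-2}\,\Ex[B_1(B_1\wedge\hat w_t)]\le Ct\,\Ex[\phi(\zeta/\hat w_t)]+Ct\,\hat w_t^{-2}\to0 ,
\]
where the last term vanishes in the limit because $\sum_k\epsilon_k=\infty$. This contradicts (\ref{lower}) and proves the theorem.

\end{document}
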